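\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsfonts,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spb}{s}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
\newcommand{\EP}{\textup{(EP$_u$)}}
\newcommand{\DF}{\textup{(DF$_u$)}}

\title{Eventually strongly positive semigroups without smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

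\begin{document}
\maketitle

\begin{abstract}
We characterise individual eventual strong positivity of $C_0$-semigroups on Banach lattices. We assume only that the spectral bound is a pole of the resolvent whose eigenvectors lie in the principal ideal of the reference vector. The smoothing hypothesis of Daners, Gl\"uck and Kennedy is replaced by a one-sided Doeblin--Fortet inequality, which turns out to be necessary. For an arbitrary reference vector, eventual strong positivity and a pole at the spectral bound force that pole to be dominant if the norm is order continuous, and they force operator norm convergence on $L^p$. On general lattices there is exactly one alternative to convergence, a periodic orbit of functionals, and we show that it occurs. The method also yields a convergence theorem for asymptotically positive semigroups.
\end{abstract}

{\footnotesize\noindent\textbf{Mathematics Subject Classification (2020):} 47D06, 47B65, 47A10, 46A55\par
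\noindent\textbf{Keywords:} Eventually positive semigroup; Banach lattice; Doeblin--Fortet inequality; peripheral spectrum; complete trajectory; Perron--Frobenius theory\par}

\section{Introduction}

An evolution equation which does not preserve positivity may still send each positive initial value to a solution that is positive from some time on. Daners, Gl\"uck and Kennedy \cite{DGKa,DGKb} developed a spectral theory of this phenomenon. Let $u$ be a quasi-interior point of the cone of a complex Banach lattice $E$, let $E_u$ be its principal ideal, and write $f\gg_u0$ if $f\ge cu$ for some $c>0$. A real $C_0$-semigroup $(e^{tA})_{t\ge0}$ is \emph{individually eventually strongly positive with respect to $u$} if
\begin{equation}
 \text{for every $f>0$ we have $e^{tA}f\gg_u0$ for all sufficiently large $t$.}\tag{EP$_u$}
\end{equation}
Their main criterion \cite[Theorem~5.2]{DGKb} has two hypotheses: the peripheral spectrum $\sigma_{\rm per}(A)$ is a finite set of poles of the resolvent, and the \emph{smoothing condition} $e^{t_1A}E\subseteq E_u$ holds for some $t_1$. Then \EP{} holds if and only if $T(t):=e^{t(A-\spb(A))}$ is bounded, the spectral bound $\spb(A)$ is a dominant spectral value, and its spectral projection satisfies $P\gg_u0$. It is also equivalent that $T(t)$ converges strongly to an operator $Q\gg_u0$.

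Much less is known without these hypotheses. Daners and Gl\"uck \cite{DG} proved that \EP{} implies $P\gg_u0$ whenever $\spb(A)$ is a pole. They also showed that smoothing forces eventual compactness if the norm is order continuous, so it is a severe restriction on $L^p$. The results of Arora and Gl\"uck \cite{AG21} and of Arora \cite{Ar} on convergence and on the peripheral spectrum mostly require a uniform version of eventual positivity, together with boundedness or regularity. The individual version is strictly weaker, even for self-adjoint generators with compact resolvent \cite{Do}. For this version Arnold \cite{Arn} recently proved that the spectral bound and the growth bound agree on $L^p$. For resolvents, the necessity of a domination condition is analysed in \cite{AG23}. For semigroups we know of no earlier characterisation of \EP{} that does not presuppose smoothing.

Our first aim is to give one. We say that a real semigroup $(T(t))_{t\ge0}$ satisfies the \emph{one-sided Doeblin--Fortet inequality} if there are $\theta\in[0,1)$, $C\ge0$ and $t_0>0$ such that
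\begin{equation}
 \|(T(t)h)^-\|_u\le\theta\|h^-\|_u+C\|h\|
 \quad\text{for all $t\ge t_0$ and all real $h$ with $h^-\in E_u$.}\tag{DF$_u$}
\end{equation}
Here $\|\cdot\|_u$ is the gauge norm.

\begin{theorem}\label{thm:main}
Let $(e^{tA})_{t\ge0}$ be a real $C_0$-semigroup on a complex Banach lattice $E$ and let $u\in E_+$ be a quasi-interior point. Let $\spb(A)\in\R$ be a pole of the resolvent with spectral projection $P$, let $\ker(\spb(A)-A)\subseteq E_u$, and put $T(t)=e^{t(A-\spb(A))}$. Suppose that at least one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $E$ has order continuous norm;
\item $\sigma_{\rm per}(A)$ consists of poles of the resolvent;
\item $\sigma_{\rm per}(A)$ contains no set of the form $\spb(A)+i\alpha\Z$ with $\alpha>0$.
\end{enumerate}
Then the following assertions are equivalent:
\begin{enumerate}[\upshape(i)]
\item The semigroup has property \EP.
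\item $P\gg_u0$, $T$ satisfies \DF, and $T(t)g\to Pg$ in $E$ for every $g\in E_u$.
\item $P\gg_u0$ and $\|(T(t)f-Pf)^-\|_u\to0$ for every $f\ge0$.
\end{enumerate}
In the cases {\upshape(a)} and {\upshape(b)} they are also equivalent to
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{3}
\item $\spb(A)$ is a dominant spectral value, $P\gg_u0$, and $T$ satisfies \DF.
\end{enumerate}
\end{theorem}

Under smoothing the eigenspace automatically lies in $E_u$, and \DF{} just says that $T$ is bounded (Remark~\ref{rem:smoothing}). So \cite[Theorem~5.2]{DGKb} is a special case. Condition (c) holds for every eventually norm continuous semigroup. In case (a) there is even a characterisation that needs only a positive eigenvector in $E_u$ (Theorem~\ref{thm:oc}). The next result needs no relation between $u$ and the eigenspace.

\begin{theorem}\label{thm:lp}
Let $E$ have order continuous norm, let $u\in E_+$ be any quasi-interior point, and let $(e^{tA})_{t\ge0}$ be a real $C_0$-semigroup with property \EP. If $\spb(A)\in\R$ is a pole of the resolvent, then it is a dominant spectral value. If moreover $E=L^p(\Omega)$ with $1\le p<\infty$, then $e^{t(A-\spb(A))}$ converges to the spectral projection in operator norm as $t\to\infty$.
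\end{theorem}

Our second aim is to decide whether the alternative (a)--(c) can be deleted from Theorem~\ref{thm:main}. It cannot: Example~\ref{ex:torus} is a bounded, non-convergent semigroup on $C(\mathbb T^2)$ with property \EP{} whose spectral bound is a simple pole. Theorem~\ref{thm:general} gives the characterisation which is valid without (a)--(c), and it shows that a single periodic orbit of functionals is the only obstruction to convergence. In Section~\ref{sec:asymp} the same method answers a question from \cite{AG21} on strong convergence.

Several of our tools have a history. Two-sided inequalities of the type \DF{} go back to Doeblin and Fortet \cite{DF}. Baire category arguments were used to make individual eventual properties uniform in \cite{AG24,Arn}; Arnold's estimate is uniform on a principal ideal, whereas we need one on the whole cone. Theorem~\ref{thm:oc} is an analogue of the uniform ergodicity of uniformly recurrent Markov chains \cite{Or}, and for stochastic semigroups on $L^1$ Theorem~\ref{thm:lp} is close to a theorem of Gl\"uck and Martin \cite{GM}. The $L^p$-average over time in its proof comes from Weis \cite{We} and Vogt \cite{Vo}. Complete trajectories of the dual semigroup were used in stability theory by V\~u \cite{Vu}. Their lattice structure plays the role which fixed spaces in ultrapowers play in \cite{Ar}.

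\section{Notation and preliminaries}

Throughout, $E$ is a complex Banach lattice and $u\in E_+$ is a quasi-interior point, so that $f\wedge nu\to f$ for every $f\ge0$. General references are \cite{Sch,MN,ABHN}.

\paragraph{Order}
For $w>0$ the ideal $E_w$ with its gauge norm is isometrically lattice isomorphic to a space $C(K)$, with $w$ corresponding to $\one$. Order intervals consist of real vectors. For real $h$ we put
\[
 \|h^-\|_w=\inf\{c\ge0: h\ge-cw\}\in[0,\infty],\qquad m_w(h)=\sup\{c\in\R:h\ge cw\}.
\]
We write $x_n\le y_n+o(1)$ if $\|(x_n-y_n)^+\|\to0$. The notation $P\gg_u0$ means that $Pf\gg_u0$ for all $f>0$, and $\varphi\otimes v$ is the operator $f\mapsto\varphi(f)v$. A \emph{fixed vector} of a semigroup is one that is fixed by all its operators. The spectral bound is \emph{dominant} if $\sigma_{\rm per}(A)=\{\spb(A)\}$.

\paragraph{Known results}
We shall use the following facts.
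\begin{enumerate}[(F1)]
\item Let $(e^{tA})_{t\ge0}$ be real and let $\spb(A)$ be a pole with spectral projection $P$. Then \EP{} implies $P\gg_u0$ \cite[Theorem~5.1]{DG}. If $P\gg_u0$, then the pole is simple and $P=\varphi\otimes v$, where $v\gg_u0$ is an eigenvector, $\varphi\in E'$ is strictly positive and $\varphi(v)=1$ \cite[Corollary~3.3]{DGKb}.
\item Under \EP{} we have $R(r,A)f=\int_0^\infty e^{-rt}e^{tA}f\,dt$, as an improper integral, for all $r>\spb(A)$ and $f\in E$ \cite[Proposition~7.1]{DGKa}.
\item Let $E$ have order continuous norm. Then $E$ is Dedekind complete, its order intervals are weakly compact, and each downward directed subset of $E_+$ converges in norm to its infimum \cite[Section~2.4]{MN}. Since $C(K)$ has the Dunford--Pettis property, a bounded sequence in $E_w\cong C(K)$ that tends to $0$ pointwise on $K$ tends to $0$ in $E$; see the proof of \cite[Lemma~2.1]{DG}.
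\end{enumerate}

\section{The one-sided Doeblin--Fortet inequality}

In this section $(T(t))_{t\ge0}$ is a real $C_0$-semigroup on $E$. We show that \DF{} is necessary for eventual strong positivity.

\begin{theorem}\label{thm:DF}
If $T$ has a fixed vector $0<v\in E_u$, then \EP{} implies \DF.
\end{theorem}

Before the proof we collect the consequences of \DF{} that will be needed.

\begin{lemma}\label{lem:DF}
Suppose that $T$ satisfies \DF.
\begin{enumerate}[\upshape(i)]
\item For every $\varepsilon>0$, \DF{} holds with $\theta=\varepsilon$ and suitable constants $C_\varepsilon$ and $t_\varepsilon\ge t_0$. In particular it depends only on the ideal $E_u$. Moreover, $M:=\sup_{t\ge t_0}\|T(t)\|_{\calL(E_u)}$ is finite, and
\begin{equation}\label{eq:two-sided}
 \|T(t)g\|_u\le\varepsilon\|g\|_u+C_\varepsilon\|g\|\qquad(t\ge t_\varepsilon,\ g\in E_u\text{ real}).
\end{equation}
\item For $g\in E_u$ we have $\lim_{\delta\downarrow0}\limsup_{t\to\infty}\sup_{0\le s\le\delta}\|T(t+s)g-T(t)g\|_u=0$.
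\item If $g\in E_u$ and $T(t)g$ converges in $E$, then it converges in $E_u$.
\item Let $E_v=E_u$ for some $v>0$. If $\liminf_{t\to\infty}m_v(T(t)g)>0$ for all $0<g\in E_u$, then \EP{} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $t\ge nt_0$ write $T(t)=T(t-(n-1)t_0)T(t_0)^{n-1}$ and apply \DF{} $n$ times. This replaces $\theta$ by $\theta^n$, with a second constant that does not depend on $t$. For the two-sided estimates take $h=\pm g$.

(ii) We may take $g$ real. For $t\ge t_0+t_\varepsilon$, apply \eqref{eq:two-sided} at time $t-t_0$ to $T(t_0+s)g-T(t_0)g$. This gives
\[
 \|T(t+s)g-T(t)g\|_u\le2\varepsilon M\|g\|_u+C_\varepsilon\|T(t_0+s)g-T(t_0)g\|.
\]

(iii) Again let $g$ be real. The limit $w$ is a fixed vector with $|w|\le M\|g\|_uu$. For $t\ge t_0$ we obtain $\|T(t+t_\varepsilon)g-w\|_u\le2\varepsilon M\|g\|_u+C_\varepsilon\|T(t)g-w\|$.

(iv) Let $f>0$, put $g_n=f\wedge nv$, and let $c=\liminf_t m_v(T(t)g_1)>0$. Since $g_n-g_1\ge0$ and $m_v$ is superadditive, $\liminf_tm_v(T(t)g_n)\ge c$ for all $n$. By \DF{} we have $T(t)(f-g_n)\ge-C\|f-g_n\|u$ for $t\ge t_0$. Choosing $n$ large we find that $T(t)f\ge\frac c2v$ for all large $t$.
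\end{proof}

The next lemma extracts two uniform estimates from \EP. It does not require $v\in E_u$.

\begin{lemma}\label{lem:baire}
Suppose that $T$ has property \EP{} and a fixed vector $v>0$. Then $v\gg_u0$ and the following hold.
\begin{enumerate}[\upshape(i)]
\item There are $C,t_0>0$ such that $T(t)f\ge-C\|f\|v$ for all $f\ge0$ and $t\ge t_0$. Consequently,
\begin{equation}\label{eq:dom}
 |T(t)h|\le T(t)f+2C\|f\|v\qquad(t\ge t_0,\ h\in[-f,f]),
\end{equation}
and $(T(t))_{t\ge t_0}$ is bounded in $\calL(E_v)$.
\item For every $w>0$ there are $t\ge t_0$ and $\delta,c>0$ such that
\begin{equation}\label{eq:loss}
 |T(t)k|\le T(t)w-cu\qquad\text{for all $k\in[-w,w]$ with $\|k\|\le\delta$.}
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For large $t$ we have $v=T(t)v\gg_u0$, so $v$ is a quasi-interior point.

(i) The closed sets $D_n=\{f\in E_+:T(t)f\ge0\text{ for all }t\ge n\}$ cover $E_+$. By Baire's theorem one of them has non-empty interior relative to $E_+$. As $E_v\cap E_+$ is dense in $E_+$, there are $n$, a vector $0\le f_0\le av$ and $\eta>0$ such that $f_0+f\in D_n$ whenever $f\ge0$ and $\|f\|\le\eta$. Since $av-f_0\ge0$, there is $t_0\ge n$ with $T(t)f_0\le av$ for $t\ge t_0$. The first claim follows with $C=a/\eta$. Applying it to $f\pm h$ gives \eqref{eq:dom}, and the choice $f=v$ gives the last claim.

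(ii) The set $X=[0,w]\setminus\{0,w\}$ is a non-empty open subset of the complete metric space $[0,w]$. It is covered by the relatively closed sets
\[
 X_{n,j}=\{f\in X:\ T(n)f\ge u/j\ \text{ and }\ T(n)(w-f)\ge u/j\},
\]
where $n\ge t_0$ and $j\ge1$ are integers. Hence some $X_{n,j}$ contains a set $\{f\in[0,w]:\|f-f_0\|\le2\delta\}$ with $f_0\in X$. Given $k\in[-w,w]$ with $\|k\|\le\delta$, put
\[
 f_1=(f_0\vee k^-)\wedge(w-k^+),\qquad f_2=f_1+k.
\]
Then $k^-\le f_1\le w-k^+$, so $f_1,f_2\in[0,w]$. Moreover $|f_1-f_0|\le|k|$ and $|f_2-f_0|\le2|k|$. Thus $f_1,f_2\in X_{n,j}$, and $\pm T(n)k=\pm(T(n)f_2-T(n)f_1)\le T(n)w-2u/j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DF}]
Since $E_v=E_u$, we may assume that $u=v$. Lemma~\ref{lem:baire}(ii) with $w=v$ and a scaling give $t_1>0$, $\theta\in[0,1)$ and $\delta>0$ such that
\[
 \|T(t_1)g\|_v\le\theta\|g\|_v+\delta^{-1}\|g\|\qquad(g\in E_v\text{ real}).
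\]
Iteration yields $\|T(nt_1)g\|_v\le\theta^n\|g\|_v+C_n\|g\|$. Let $M$ bound $(T(t))_{t\ge t_0}$ in $\calL(E_v)$ and choose $n$ with $M\theta^n\le\frac12$. Then $\|T(t)g\|_v\le\frac12\|g\|_v+MC_n\|g\|$ for $t\ge t_0+nt_1$. To obtain \DF, apply this to $g=h^-$ and apply Lemma~\ref{lem:baire}(i) to $f=h^+$.
\end{proof}

\begin{remark}\label{rem:smoothing}
Suppose that $T(t_1)E\subseteq E_u$. Then all fixed vectors lie in $E_u$, and $T(t_1)\in\calL(E,E_u)$ by the closed graph theorem. If $T$ is bounded, then \DF{} holds with $\theta=0$. Conversely, \DF{} implies that $T(t)=T(t-t_1)T(t_1)$ is bounded, by Lemma~\ref{lem:DF}(i). The convergence in Theorem~\ref{thm:main}(ii) is then strong convergence on all of $E$.
\end{remark}

\section{Lattices with order continuous norm}

In this section $E$ has order continuous norm and $T$ is a real $C_0$-semigroup on $E$. Besides Theorem~\ref{thm:lp} we prove the following characterisation. After rescaling, it applies to any real eigenvalue that has a positive eigenvector in $E_u$, with no further assumption on the spectrum.

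\begin{theorem}\label{thm:oc}
Suppose that $T$ has a fixed vector $0<v\in E_u$. Then the following assertions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $T$ has property \EP.
\item $v\gg_u0$, $T$ satisfies \DF, and $T(t)\to\psi\otimes v$ in the norm of $\calL(E_u)$ for some strictly positive $\psi\in(E_u)'$.
\end{enumerate}
\end{theorem}

Both theorems rest on one proposition, in which $v$ need not belong to $E_u$.

\begin{proposition}\label{prop:tv}
Let $T$ have property \EP{} and a fixed vector $v>0$. Let $\psi$ be a positive functional on $E_v$ with $\psi(v)=1$ and $\psi\circ T(t)=\psi$ for all large $t$. Assume that $\psi$ is continuous on $[-v,v]$ for the norm of $E$. Then the vectors
\[
 z_t:=\sup\{|T(t)g-\psi(g)v|:g\in[-v,v]\},
\]
which exist for large $t$, satisfy $\|z_t\|\to0$ as $t\to\infty$.
\end{proposition}

For its proof we need two observations.

\begin{lemma}\label{lem:oc}
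\begin{enumerate}[\upshape(i)]
\item Let $\calN$ be a family of sequences in a fixed order interval. Then there is a least $w\in E_+$ such that $|k_n|\le w+o(1)$ for every $(k_n)\in\calN$. We call it the \emph{least majorant} of $\calN$.
\item Let $S\in\calL(E)$ be real, let $w,z\in E_+$ and $\delta>0$, and suppose that $|Sk|\le z$ for all $k\in[-w,w]$ with $\|k\|\le\delta$. If $(k_n)\subseteq[-w,w]$ is weakly null, then $|Sk_n|\le z+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The admissible vectors $w$ form a non-empty closed set. It is stable under finite infima, because $(a-w_1\wedge w_2)^+=(a-w_1)^+\vee(a-w_2)^+$. By (F3) it contains its infimum.

(ii) By scaling, $(Sk_n)$ is bounded in $E_z$. We may assume that $z\ne0$ and identify $E_z$ with $C(K)$. Suppose that $(Sk_n)(x)\ge1+\eta$ for some $x\in K$ and $\eta>0$ along a subsequence. By Mazur's theorem some convex combination $k$ of this subsequence has norm at most $\delta$. Then $(Sk)(x)\ge1+\eta$ contradicts the hypothesis. The same argument applies to $-k_n$. Hence $(|Sk_n|-z)^+\to0$ pointwise on $K$, and so in $E$ by (F3).
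\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tv}]
Take $C$ and $t_0$ from Lemma~\ref{lem:baire}, with $t_0$ so large that $\psi\circ T(t)=\psi$ for $t\ge t_0$. We have $u\in E_v$, and $\psi(u)>0$ because $v\wedge nu\to v$. By \EP{} it follows that $\psi$ is strictly positive. It also follows that
\begin{equation}\label{eq:impossible}
 w\le T(t)w-cu\quad\text{is impossible for real $w\in E_v$, $t\ge t_0$ and $c>0$.}
\end{equation}
Call a sequence \emph{late} if it has the form $x_n=T(t_n)g_n$ with $t_0\le t_n\to\infty$ and $g_n\in[-v,v]$. All late sequences lie in one order interval of $E_v$, so they have subsequences that converge weakly in $E$.

\emph{Step 1: every late sequence has a subsequence that converges in norm.}
Let $\calN$ consist of the sequences $(x_n-x)$, where $(x_n)$ is late and converges weakly to $x$. Let $w\in E_v$ be the least majorant of $\calN$. We have to show that $w=0$. If not, choose $t,\delta,c$ as in \eqref{eq:loss} and put $z=T(t)w-cu$.

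Let $(x_n-x)\in\calN$ with $x_n=T(t_n)g_n$. Along a subsequence, $y_n=T(t_n-t)g_n$ is late and converges weakly to some $y$. Then $x_n-x=T(t)(y_n-y)$. Since $(y_n-y)\in\calN$, the truncation $k_n=((y_n-y)\wedge w)\vee(-w)$ differs from $y_n-y$ by a norm null sequence. Lemma~\ref{lem:oc}(ii) now gives $|x_n-x|\le z+o(1)$ along our subsequence. The argument applies to each subsequence of $(x_n)$, so the estimate holds for the whole sequence. Minimality gives $w\le z$, contrary to \eqref{eq:impossible}.

\emph{Step 2: $\|T(t)g-\psi(g)v\|\to0$ uniformly for $g\in[-v,v]$.}
For real $g\in E_v$ put $q(g)=\psi(|g|)$. This is a norm, and it is continuous for $\|\cdot\|$ on order intervals of $E_v$. By \eqref{eq:dom},
\begin{equation}\label{eq:q}
 q(T(t)g)\le q(g)+2C\|g\|\qquad(t\ge t_0).
\end{equation}
Applying \EP{} to $g^+$ and $g^-$ shows that $q(T(t)g)\le q(g)$ for all large $t$. This inequality is strict if $g^+$ and $g^-$ are both non-zero, because $T(t)g^\pm\ge cu$ implies $|T(t)g|\le T(t)|g|-2cu$.

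Now fix a real $g\in E_v$ with $\psi(g)=0$. By what we just saw, $q(T(t)g)$ converges to $\gamma=\inf_{s\ge t_0}q(T(s)g)$. By Step~1 the orbit has a norm cluster point $h$ as $t\to\infty$. It satisfies $\psi(h)=0$ and $q(T(t)h)=\gamma=q(h)$ for all $t\ge t_0$. So $h^+$ or $h^-$ vanishes, whence $h=0$ and $\gamma=0$.

Finally let $x_n=T(t_n)g_n$ be late with $\psi(g_n)=0$. Each subsequence has a further subsequence along which $x_n\to x$ and $y_n:=T(t_n/2)g_n\to y$ in norm. Then $\psi(y)=0$, and \eqref{eq:q} yields
\[
 q(x_n)\le q(T(t_n/2)y)+q(y_n-y)+2C\|y_n-y\|\to0 .
\]
Hence $x=0$, and therefore $\|x_n\|\to0$. Applied to $\frac12(g_n-\psi(g_n)v)$ for arbitrary $g_n\in[-v,v]$, this proves Step~2.

\emph{Step 3: $\|z_t\|\to0$.}
Let $w$ be the least majorant of all sequences $(z_{s_n})$ with $t_0\le s_n\to\infty$. Then $e_s:=(z_s-w)^+\to0$ as $s\to\infty$. Suppose that $w>0$ and choose $t,\delta,c$ as in \eqref{eq:loss}. By Step~2, if $s$ is large, then $h=T(s)g-\psi(g)v$ has norm at most $\delta$ for all $g\in[-v,v]$. Its truncation $k=(h\wedge w)\vee(-w)$ satisfies $\|k\|\le\delta$ and $|h-k|\le e_s$. Apply \eqref{eq:loss} to $k$ and \eqref{eq:dom} to $h-k$, and take the supremum over $g$. This gives
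\[
 z_{t+s}\le T(t)w-cu+T(t)e_s+2C\|e_s\|v .
\]
By minimality $w\le T(t)w-cu$, again contrary to \eqref{eq:impossible}. Thus $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oc}]
``(ii) $\Rightarrow$ (i)'' This follows from Lemma~\ref{lem:DF}(iv).

``(i) $\Rightarrow$ (ii)'' We have $v\gg_u0$ and may assume that $u=v$. Theorem~\ref{thm:DF} gives \DF. Choose $\rho\in E'_+$ with $\rho(v)=1$. For $g\in E_v$ let $\psi(g)$ be the limit of $\frac1n\int_0^n\rho(T(t)g)\,dt$ along a fixed free ultrafilter on $\mathbb N$. Then $\psi$ is positive, $\psi(v)=1$, and $\psi\circ T(t)=\psi$ for $t\ge t_0$. By \eqref{eq:two-sided} we have $|\psi(g)|\le\varepsilon\|g\|_v+C_\varepsilon\|g\|$ for real $g$ and every $\varepsilon>0$. So Proposition~\ref{prop:tv} applies, and its proof shows that $\psi$ is strictly positive. Another use of \eqref{eq:two-sided} gives
\[
 \|T(t+t_\varepsilon)g-\psi(g)v\|_v\le\varepsilon(M+1)+C_\varepsilon\|z_t\|\qquad(g\in[-v,v],\ t\ge t_0),
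\]
which proves the convergence in $\calL(E_v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
We normalise $\spb(A)=0$ and put $T(t)=e^{tA}$. By (F1) the pole is simple and $P=\varphi\otimes v$. Let $U(t)=T(t)-P$, and take $C,t_0$ from Lemma~\ref{lem:baire}. By \eqref{eq:dom} the modulus $|U(t)|$ exists for $t\ge t_0$. With $C_1=2C+\|\varphi\|$ it satisfies
\[
 0\le|U(t)|f\le T(t)f+C_1\|f\|v\qquad(f\ge0).
\]
Moreover $|U(t)|v=z_t\to0$, by Proposition~\ref{prop:tv} with $\psi=\varphi$.

\emph{Claim: if $(H_n)\subseteq E_+$ is bounded and $H_n\le|U(t)|H_n+o(1)$ for each $t\ge t_0$, then $H_n\to0$.}

We may assume that $\|H_n\|\le1$. Then $H_n\le T(t)H_n+C_1v+o(1)$, where $T(t)H_n+C_1v\ge0$. Fix $r>0$, multiply by $re^{-r(t-t_0)}$ and integrate over $[t_0,t_0+1/r]$. The integrated error tends to $0$ by dominated convergence. By positivity we may extend the integral on the right to $[t_0,\infty)$, and (F2) gives
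\[
 (1-e^{-1})H_n\le rR(r,A)T(t_0)H_n+C_1v+o(1).
\]
Now $rR(r,A)T(t_0)\to P$ in operator norm as $r\downarrow0$. Hence $H_n\le C_2v+o(1)$ with $C_2=(C_1+\|\varphi\|)/(1-e^{-1})$. Inserting this in the hypothesis, we get $\limsup_n\|H_n\|\le C_2\|z_t\|$ for each $t\ge t_0$. The claim follows.

Suppose that $i\beta\in\sigma(A)$ for some real $\beta\ne0$. As a boundary point of the spectrum it is an approximate eigenvalue, so there are unit vectors $f_n\in D(A)$ with $(A-i\beta)f_n\to0$. Then $\varphi(f_n)\to0$, and $U(t)f_n-e^{i\beta t}f_n\to0$ for each $t$. So $H_n=|f_n|$ contradicts the claim. Thus $0$ is dominant.

Now let $E=L^p(\Omega)$. For a piecewise continuous function $G\colon[0,1]\to E_+$ put
\[
 [G]=\Bigl(\int_0^1G(s)^p\,ds\Bigr)^{1/p}\in E_+ .
\]
By Fubini's theorem $\|[G]\|=\|G\|_{L^p(0,1;E)}$, and $G\mapsto[G]$ is $1$-Lipschitz for this norm. For a positive operator $S$ we have $[SG]\le S[G]$. For step functions this follows from the formula $(\sum_j f_j^p)^{1/p}=\sup\{\sum_j a_jf_j:\|a\|_{p'}\le1\}$ for $f_j\ge0$, and in general it follows by approximation.

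It suffices to show that $T(1)|_{\ker P}$ has spectral radius less than $1$. Otherwise there are $\lambda$ with $|\lambda|\ge1$ and unit vectors $f_n\in\ker P$ such that $T(1)f_n-\lambda f_n\to0$. Put $G_n(s)=|\lambda|^{-s}|T(s)f_n|$ and $H_n=[G_n]$. The sequence $(H_n)$ is bounded. It does not tend to $0$, since $\|T(1)f_n\|\to|\lambda|$ and $\|T(1)f_n\|\le\|T(1-s)\|\,\|T(s)f_n\|$ for $s\in[0,1]$.

Fix $t\ge t_0$. Since $G_n(s+1)-G_n(s)\to0$ locally uniformly in $s$, we have $[G_n(t+\cdot)]-H_n\to0$. On the other hand $T(t+s)f_n=U(t)T(s)f_n$, so $G_n(t+s)\le|U(t)|G_n(s)$. Therefore $H_n\le|U(t)|H_n+o(1)$, which contradicts the claim.
\end{proof}

\section{General Banach lattices}

Without order continuity we lack weak compactness in $E$, so we pass to the dual space. Let $F$ be a complex Banach lattice. Let $(T(t))_{t\ge t_0}\subseteq\calL(F)$ obey the semigroup law, be bounded by $M$, and satisfy $\dist(T(t)f,F_+)\to0$ for all $f\ge0$. A \emph{trajectory} is a bounded function $\mu\colon\R\to F'$ such that
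\[
 \mu_{t+s}=T(s)'\mu_t\qquad(t\in\R,\ s\ge t_0).
\]
The trajectories form a subspace $\calT$ of $\ell^\infty(\R;F')$, ordered pointwise, on which the shifts $(\tau_s\mu)_t=\mu_{t+s}$ act. Fix an ultrafilter $\calU$ on $\R$ that contains all half-lines $(a,\infty)$. For $\rho\in\ell^\infty(\R;F')$ define
\[
 (\Lambda\rho)_t=\text{weak}^*\text{-}\lim_{s\to\calU}T(t+s)'\rho_{-s}.
\]

\begin{lemma}\label{lem:traj}
$\Lambda$ is a positive projection onto $\calT$ with $\|\Lambda\|\le M$. Hence $\calT$ is a Banach lattice with modulus $\Lambda|\mu|$ and with the equivalent norm $\|\Lambda|\mu|\|$. The shifts are isometric lattice isomorphisms of it.
\end{lemma}
\begin{proof}
The operators $T(s)'$ are weak$^*$ continuous, so $\Lambda\rho\in\calT$. Clearly $\Lambda\mu=\mu$ for $\mu\in\calT$. If $\rho\ge0$ and $f\ge0$, then $(\Lambda\rho)_t(f)=\lim_\calU\rho_{-s}(T(t+s)f)\ge0$, because $T(t+s)f$ approaches the cone. The lattice structure is now given by \cite[Proposition~III.11.5]{Sch}. The shifts are order isomorphisms of $\calT$ that preserve the supremum norm, so they also preserve the modulus and the new norm.
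\end{proof}

We can now state the characterisation which is valid on every Banach lattice.

\begin{theorem}\label{thm:general}
Let $(e^{tA})_{t\ge0}$ be a real $C_0$-semigroup on $E$. Let $\spb(A)\in\R$ be a pole with spectral projection $P$, let $\ker(\spb(A)-A)\subseteq E_u$, and put $T(t)=e^{t(A-\spb(A))}$. Then the following assertions are equivalent:
\begin{enumerate}[\upshape(i)]
\item The semigroup has property \EP.
\item $P=\varphi\otimes v\gg_u0$ as in {\upshape(F1)}, $T$ satisfies \DF, and there is a weak$^*$ continuous periodic (possibly constant) trajectory $\mu\colon\R\to(E_u)'$ of strictly positive functionals such that
\begin{equation}\label{eq:limit}
 \lim_{t\to\infty}m_v(T(t)g)=\min_{s\in\R}\mu_s(g)\qquad\text{for all real }g\in E_u.
\end{equation}
\end{enumerate}
If they hold, then $\spb(A)$ is the only eigenvalue of $A$ in $\sigma_{\rm per}(A)$. Moreover, either $T(t)g\to Pg$ in $E_u$ for all $g\in E_u$, or there is $\alpha>0$ such that $\spb(A)+i\alpha\Z$ consists of eigenvalues of $A'$.
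\end{theorem}
\begin{proof}
``(ii) $\Rightarrow$ (i)'' This follows from Lemma~\ref{lem:DF}(iv).

``(i) $\Rightarrow$ (ii)'' We normalise $\spb(A)=0$. By (F1) and Theorem~\ref{thm:DF} we have $P=\varphi\otimes v\gg_u0$ and \DF, and we may assume that $u=v$. We apply Lemma~\ref{lem:traj} with $F=E_v$ and with $t_0,M$ as in Lemma~\ref{lem:DF}. The symbol $\|\cdot\|$ on $\calT$ denotes the supremum norm.

\emph{Step 1: a simplex of trajectories.}
For $\mu\in\calT$ the number $\mu_t(v)$ does not depend on $t$. Let $\calM=\{\mu\in\calT:\mu\ge0,\ \mu_0(v)=1\}$, with the topology induced by the maps $\mu\mapsto\mu_t(g)$. This set is compact and convex, and it is a base of a lattice cone. So it is a Choquet simplex.

Let $g\in E_v$ be real. If $T(s)g\ge cv$, then \EP{} gives $T(t)g\ge cv$ for all large $t$. Hence $\ell(g):=\lim_{t\to\infty}m_v(T(t)g)$ exists, and $\ell(g)>0$ if $g>0$. We claim that
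\begin{equation}\label{eq:ell}
 \ell(g)=\min_{\mu\in\calM}\mu_0(g).
\end{equation}
For $\mu\in\calM$ we have $\mu_0(g)=\mu_{-s}(T(s)g)\ge m_v(T(s)g)$ for all $s\ge t_0$. Conversely, choose point evaluations $\rho_{-s}$ on $E_v\cong C(K)$ with $\rho_{-s}(T(s)g)=m_v(T(s)g)$ for $s\ge t_0$. Then $\Lambda\rho\in\calM$ and $(\Lambda\rho)_0(g)=\ell(g)$. This proves \eqref{eq:ell}.

From $\mu_t(g)=\mu_{t-s}(T(s)g)$ and \eqref{eq:two-sided} we also obtain
\begin{equation}\label{eq:cont}
 |\mu_t(g)|\le\varepsilon\|g\|_v+C_\varepsilon\|g\|\qquad(\mu\in\calM,\ t\in\R,\ \varepsilon>0).
\end{equation}
In the same way Lemma~\ref{lem:DF}(ii) shows that $s\mapsto\tau_s\mu$ is a continuous curve in $\calM$.

We use the Choquet--Meyer theorem in the following form \cite[Sections~I.4 and~II.3]{Al}. The barycentre map $b$ is a linear order isomorphism from the lattice of real boundary measures on $\calM$ onto the real part of $\calT$. Every measure carried by a $\sigma$-compact set of extreme points is a boundary measure. In particular $b(|\nu|)=\Lambda|b(\nu)|$, and therefore
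\begin{equation}\label{eq:choquet}
 \|\nu\|=\|b(|\nu|)\|\le M\|b(\nu)\|\qquad\text{for every real boundary measure }\nu.
\end{equation}

\emph{Step 2: Abel means.}
For $\mu\in\calM$ and $r>0$ let $\mu^r=r\int_0^\infty e^{-rs}\tau_s\mu\,ds\in\calM$. We regard $\varphi$ as a constant trajectory and claim that
\begin{equation}\label{eq:abel}
 \sup_{\mu\in\calM}\|\mu^r-\varphi\|\to0\qquad(r\downarrow0).
\end{equation}
Let $g\in[-v,v]$. By \eqref{eq:cont} each $\mu_t$ is continuous for the norm of $E$ on bounded subsets of $E_v$. So it commutes with the Laplace integral of the orbit $s\mapsto T(t_0+s)g$, which is continuous in $E$ and bounded in $E_v$. Thus
\[
 \mu^r_t(g)-\varphi(g)=\mu_{t-t_0}(k),\qquad\text{where } k=(rR(r,A)-P)T(t_0)g .
\]
Here $\|k\|_v\le M+1$, and $\|k\|\to0$ uniformly in $g$ as $r\downarrow0$, because $0$ is a simple pole. Now \eqref{eq:abel} follows from \eqref{eq:cont}.

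\emph{Step 3: the extreme points form one periodic orbit.}
Let $\mu$ be an extreme point of $\calM$. Then all $\tau_s\mu$ are extreme points. Suppose that $s\mapsto\tau_s\mu$ is injective. For $L>0$, the trajectory $\mu^r-(\tau_L\mu)^r$ is the barycentre of the image under this curve of the measure with density
\[
 re^{-rs}\one_{[0,\infty)}(s)-re^{-r(s-L)}\one_{[L,\infty)}(s).
\]
By injectivity the image has the same total variation, namely $2(1-e^{-rL})$. For $L=1/r$, \eqref{eq:choquet} gives $M\|\mu^r-(\tau_L\mu)^r\|\ge2(1-e^{-1})$. This contradicts \eqref{eq:abel} for small $r$. So $\mu$ is periodic.

The mean of $\tau_s\mu$ over a period is a constant element of $\calM$. By \eqref{eq:abel} it equals $\varphi$. Hence the uniform distribution on the orbit of $\mu$ is the unique boundary measure with barycentre $\varphi$. Its support is that orbit, so all extreme points have the same orbit. The minimum in \eqref{eq:ell} is attained at an extreme point, which gives \eqref{eq:limit}. Since $\mu_s(g)\ge\ell(g)>0$ for $0<g\in E_v$, assertion (ii) is proved.

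\emph{The remaining assertions.}
If $\mu$ is constant, then $\mu=\varphi$. Then \eqref{eq:limit} for $g$ and $-g$ gives $T(t)g\to Pg$ in $E_v$. Otherwise $\mu$ has a minimal period $d=2\pi/\alpha>0$. For $k\in\Z$ put
\[
 \chi_k=\frac1d\int_0^de^{-ik\alpha s}\mu_s\,ds .
\]
The trajectory $t\mapsto e^{ik\alpha t}\chi_k$ is the barycentre of a non-zero complex boundary measure on the orbit of $\mu$, so $\chi_k\ne0$. As $|\chi_k(g)|\le\varphi(|g|)$, the functional $\chi_k$ extends continuously to $E$. It satisfies $T(s)'\chi_k=e^{ik\alpha s}\chi_k$ for $s\ge t_0$, and hence for all $s\ge0$. Thus $A'\chi_k=ik\alpha\chi_k$.

Finally suppose that $A$ has an eigenvalue $i\beta$ with $\beta\in\R\setminus\{0\}$. The real part $f$ of an eigenvector is non-zero and has a periodic orbit, and $\varphi(f)=0$. So $f^+$ and $f^-$ are non-zero. Let $t$ be a large multiple of the period. Then $T(t)f^\pm\gg_u0$ and $T(t)f^+-T(t)f^-=f$, so $T(t)f^\pm\ge f^\pm$. Since $\varphi$ is invariant and strictly positive, equality holds. Thus $f^\pm\gg_u0$, which contradicts $f^+\wedge f^-=0$.
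\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We normalise $\spb(A)=0$. Each of the four assertions implies that $P=\varphi\otimes v$ as in (F1), and then $E_v=E_u$.

``(i) $\Rightarrow$ (ii)'' Theorem~\ref{thm:DF} gives \DF. In case (a) the convergence follows from Proposition~\ref{prop:tv} with $\psi=\varphi$. In the other cases it suffices to exclude the second alternative in Theorem~\ref{thm:general}. This alternative implies $i\alpha\Z\subseteq\sigma(A)$, which contradicts (c). Under (b) the number $i\alpha$ would be a pole and hence an eigenvalue of $A$, contrary to the same theorem.

``(ii) $\Rightarrow$ (iii)'' Let $f\ge0$ and $g=f\wedge nu$. Applying \DF{} to $f-g\ge0$, we get
\[
 \|(T(t)f-Pf)^-\|_u\le\|T(t)g-Pg\|_u+(C+\|\varphi\|\,\|v\|_u)\|f-g\|\qquad(t\ge t_0).
\]
The first term tends to $0$ by Lemma~\ref{lem:DF}(iii), and the second is small for large $n$.

``(iii) $\Rightarrow$ (i)'' If $f>0$, then $Pf\ge cu$ for some $c>0$. Hence $T(t)f\ge\frac c2u$ for large $t$.

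``(i) $\Rightarrow$ (iv)'' Only dominance remains to be shown. In case (a) it follows from Theorem~\ref{thm:lp}. In case (b) every peripheral spectral value is an eigenvalue, so it follows from Theorem~\ref{thm:general}.

``(iv) $\Rightarrow$ (ii)'' It suffices to consider $g\in E_u$ with $Pg=0$. By Lemma~\ref{lem:DF}(i) the orbit of $g$ is bounded in $E$. Its Laplace transform $R(\cdot,A)g$ extends holomorphically to a neighbourhood of the closed right half-plane. Ingham's Tauberian theorem \cite[Section~4.4]{ABHN} says that a bounded function with this property is improperly integrable over $[0,\infty)$. So $\int_t^{t+\delta}T(s)g\,ds\to0$ for each $\delta>0$. Together with Lemma~\ref{lem:DF}(ii) this yields $T(t)g\to0$.
\end{proof}

\section{Examples}

We start with a class of equations to which no criterion based on smoothing applies. The other examples show that the restrictions in our theorems are needed.

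\begin{example}[Non-local operators with sign-changing kernels]
Let $\Omega$ be a finite measure space, let $1<p<\infty$, and let $E=L^p(\Omega)$ be infinite-dimensional. Let $K$ be an integral operator with a bounded real kernel, let $a\in L^\infty(\Omega)$ satisfy $a\ge\eta>0$, and put $Af=Kf-af$. Assume that $\spb(A)=0\in\sigma(A)$. The operators $e^{tA}$ are invertible, so smoothing fails for $u=\one$. Nevertheless, \EP{} holds for $u=\one$ if and only if $0$ is dominant and $P\gg_\one0$.

Indeed, $K$ is compact, so $0$ is a pole by the analytic Fredholm theorem. Each $v\in\ker A$ satisfies $v=a^{-1}Kv\in L^\infty$. If $0$ is dominant and $P\gg_\one0$, then $(e^{tA})_{t\ge0}$ is bounded, since $A$ is a bounded operator and the pole is simple. The formula
\[
 e^{tA}h=e^{-ta}h+\int_0^te^{-(t-s)a}Ke^{sA}h\,ds
\]
then gives $\|(e^{tA}h)^-\|_\infty\le e^{-\eta t}\|h^-\|_\infty+C\|h\|_p$. So the claim follows from Theorem~\ref{thm:main}.
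\end{example}

\begin{example}[A simple pole does not force convergence]\label{ex:torus}
Let $\mathbb T=\R/\Z$. Furstenberg \cite{Fu} constructed an irrational $\gamma$ and a continuous map $c\colon\mathbb T\to\mathbb T$ with two properties; see also \cite[Section~12.6]{KH}. The homeomorphism $S(x,y)=(x+\gamma,y+c(x))$ of $\mathbb T^2$ is minimal, and $c(x)=b(x+\gamma)-b(x)$ almost everywhere for some measurable $b\colon\mathbb T\to\mathbb T$.

On $E=C(\mathbb T^2)$ take $u=\one$, so that smoothing is automatic. Consider the commuting operators
\[
 Wf=f\circ S,\quad (V_tf)(x,y)=f(x,y+t),\quad (\Pi f)(x,y)=\int_0^1f(x,s)\,ds,\quad Pf=\Bigl(\int f\Bigr)\one,
\]
and the projection $Q=\Pi-P$. Let $D$ be the generator of $(V_t)$ and put $A=D+W-I-Q$. This operator generates the bounded real semigroup
\[
 e^{tA}=V_te^{t(W-I)}-(1-e^{-t})e^{t(W-I)}Q .
\]

We have $E=\im P\oplus\im Q\oplus\ker\Pi$. On $\im P$ the operator $A$ vanishes, and on $\im Q$ it equals the invertible operator $W-2I$. On $\ker\Pi$ the operator $D$ has the inverse $\int_0^1(s-\frac12)V_s\,ds$, of norm at most $\frac14$. Since $\|W-I\|\le2$, the operator $A$ is invertible there too. Hence $\spb(A)=0$ is a simple pole with spectral projection $P$.

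Let $f>0$. By minimality $e^{W-I}f\ge\eta\one$ for some $\eta>0$, and so $V_te^{t(W-I)}f\ge\eta\one$ for all $t\ge1$. The function $Qf$ depends only on $x$ and has mean zero. The contractions $e^{t(W-I)}$ multiply $e^{2\pi ikx}$ by $\exp(t(e^{2\pi ik\gamma}-1))$, which tends to $0$ for $k\ne0$. By density $e^{t(W-I)}Qf\to0$. Thus \EP{} holds.

However, $S$ preserves Lebesgue measure and the function $e^{-2\pi i(y-b(x))}$. So the non-zero functional
\[
 \chi(f)=\iint f(x,y)e^{-2\pi i(y-b(x))}\,dx\,dy
\]
satisfies $\chi\circ W=\chi$, $\chi\circ Q=0$ and $\chi\circ V_t=e^{2\pi it}\chi$. It follows that $\chi(e^{tA}f)=e^{2\pi it}\chi(f)$, and the semigroup does not converge.
\end{example}

\begin{example}[Dominance can fail in case (c)]
Let $E$ be the space of convergent sequences and let $u=\one$. Let $P=\varphi\otimes\one$, where $\varphi$ is strictly positive and $\varphi(\one)=1$. All closed hyperplanes of a Banach space are isomorphic, so there is a real isomorphism $J\colon\ker\varphi\to c_0(\mathbb N;\mathbb C^2)$. Let $S(t)$ act on the $n$-th coordinate as $e^{-t/n}$ times the rotation through the angle $t$. Then $T(t)=P+J^{-1}S(t)J(I-P)$ has a bounded generator, and $0$ is a simple pole. The semigroup converges strongly to $P$ and therefore has property \EP. Yet its peripheral spectrum is $\{0,i,-i\}$.
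\end{example}

\begin{example}[The rescaled semigroup can be unbounded]
We perturb a variant of the example of Greiner, Voigt and Wolff \cite{GVW}. The lattice $E=L^2(0,\infty)\cap L^1((0,\infty),e^xdx)$ has order continuous norm. The left shift $(e^{tB})_{t\ge0}$ satisfies $\|e^{tB}\|=1$, as narrow bumps show. On the other hand $\spb(B)\le-1$, because $\int_0^\infty e^s|f(x+s)|\,ds\le e^{-x}\|f\|$ and the shift has norm $e^{-t}$ on the weighted $L^1$-space.

Put $u(x)=e^{-2x}$, $\rho(f)=\int_0^\infty f(x)e^x\,dx$ and $A=B+\frac32\rho\otimes u$. For $\operatorname{Re}\lambda>-1$ we have
\[
 \lambda-A=(\lambda-B)\Bigl(I-\frac3{2(\lambda+2)}\,\rho\otimes u\Bigr).
\]
So $\spb(A)=-\frac12$ is a simple pole, with eigenspace spanned by $u$. The Dyson--Phillips series gives
\[
 e^{tA}f\ge e^{tB}f+\frac32\Bigl(\int_0^te^{-2(t-s)}\rho(e^{sB}f)\,ds\Bigr)u\qquad(f\ge0).
\]
Hence \EP{} holds, while $\|e^{t(A-\spb(A))}\|\ge e^{t/2}$. Thus Theorem~\ref{thm:main}(ii) cannot assert strong convergence on $E$, and the second part of Theorem~\ref{thm:lp} does not extend to all lattices with order continuous norm.
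\end{example}

\begin{example}[The condition on the eigenspace]\label{ex:ou}
Consider the Ornstein--Uhlenbeck semigroup on $L^2$ of the Gaussian measure on $\R$. Its spectral bound $0$ is a simple pole with eigenvector $\one$. By Mehler's formula it has property \EP{} for $u(x)=e^{-x^4}$. For $f=\one_{[0,1]}$ the function $e^{tA}f$ vanishes at infinity, so $(e^{tA}f-Pf)^-\notin E_u$. Assertion (iii) of Theorem~\ref{thm:main} therefore fails. The only hypothesis violated is $\ker A\subseteq E_u$.
\end{example}

\section{Asymptotically positive semigroups}\label{sec:asymp}

In this section the semigroup need not be real. Suppose that $T(t)=e^{t(A-\spb(A))}$ is bounded. Following \cite{DGKb}, the semigroup is called \emph{individually asymptotically positive} if $\dist(T(t)f,E_+)\to0$ for all $f\ge0$. By \cite[Theorem~8.3]{DGKb} this is equivalent to strong convergence to a positive operator, provided that $\sigma_{\rm per}(A)$ is a non-empty finite set of poles. Lemma~\ref{lem:traj} lets us do without poles and without finiteness.

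\begin{theorem}\label{thm:asymp}
Let $\spb(A)>-\infty$ and let $T(t)=e^{t(A-\spb(A))}$ be bounded and mean ergodic. Suppose that $\sigma_{\rm per}(A)$ contains no set $\spb(A)+i\alpha\Z$ with $\alpha>0$. Then the following assertions are equivalent:
\begin{enumerate}[\upshape(i)]
\item The semigroup is individually asymptotically positive.
\item $T(t)$ converges strongly to a positive operator as $t\to\infty$.
\end{enumerate}
\end{theorem}

Mean ergodicity is automatic if $E$ is reflexive or if $\spb(A)$ is a pole. A semigroup that is norm continuous at infinity has bounded peripheral spectrum, and its growth bound equals its spectral bound; see \cite[Section~3]{AG21}. So the convergence theorem \cite[Theorem~3.1]{AG21}, stated there for uniformly eventually positive semigroups, also holds for individually eventually positive ones. This was left open at the end of \cite[Section~3]{AG21}.

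\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Only ``(i) $\Rightarrow$ (ii)'' needs proof, and we normalise $\spb(A)=0$. Apply Lemma~\ref{lem:traj} with $F=E$ and $t_0=0$. Let $\calT_0$ consist of the trajectories $\mu$ for which $s\mapsto\tau_s\mu$ is norm continuous. This is a closed sublattice of $\calT$. The shifts form a positive isometric $C_0$-group on it, whose generator $B$ has its spectrum in $i\R$.

For $\operatorname{Re}\lambda>0$ we have $(R(\lambda,B)\mu)_t=R(\lambda,A)'\mu_t$. So $R(\cdot,B)$ stays bounded near each point of $\rho(A)\cap i\R$, and hence $\sigma(B)\subseteq\sigma_{\rm per}(A)$. For a bounded positive semigroup, $i\alpha\in\sigma(B)$ with $\alpha\in\R$ implies $i\alpha\Z\subseteq\sigma(B)$ \cite[Proposition~C-III.2.9 and Theorem~C-III.2.10]{Na}. Our hypothesis therefore gives $\sigma(B)\subseteq\{0\}$. By Gelfand's theorem a bounded $C_0$-group with this property is trivial \cite[Section~4.4]{ABHN}.

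Every $\mu\in\calT$ is weak$^*$ continuous in $t$. Its means $\frac1\delta\int_0^\delta\tau_s\mu\,ds$ lie in $\calT_0$ and are thus constant. So every trajectory is constant.

Now let $g=T(r)f-f$ with $f\in E$ and $r>0$. Choose $\rho_{-s}$ in the unit ball of $E'$ with $\rho_{-s}(T(s)g)=\|T(s)g\|$ for $s\ge0$. Then
\[
 \lim_{s\to\calU}\|T(s)g\|=(\Lambda\rho)_r(f)-(\Lambda\rho)_0(f)=0 .
\]
As $T$ is bounded, it follows that $T(s)g\to0$. By mean ergodicity these vectors $g$ and the fixed vectors span a dense subspace. Hence $T(t)$ converges strongly, and the limit is positive by (i).
\end{proof}

\section{Open problems}

(a) Our characterisations require an eigenvector in $E_u$. Example~\ref{ex:ou} shows that this requirement cannot simply be deleted. For other reference vectors we have obtained only the necessary conditions in Theorem~\ref{thm:lp} and Proposition~\ref{prop:tv}.
\begin{quote}\slshape
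Is there a usable necessary and sufficient condition for \EP{} if the leading eigenvector does not belong to $E_u$?
\end{quote}

(b) Theorem~\ref{thm:asymp} says nothing about peripheral spectra that contain an arithmetic progression $\spb(A)+i\alpha\Z$. So it answers the first open problem in \cite[Section~10]{DGKb} only in part.
\begin{quote}\slshape
Does Theorem~\ref{thm:general} have a counterpart for asymptotically positive semigroups whose spectral bound is a pole of arbitrary multiplicity?
\end{quote}

\end{document}
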